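\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf \Gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[On relative integral monodromy of normal functions]{On relative integral monodromy of normal functions and variations of mixed Hodge structure.}
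\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative integral monodromy of a variation of mixed Hodge structure is the group of monodromy transformations which act trivially on the weight-graded variation. For a section of an abelian scheme without fixed part whose monodromy is a lattice, Andr\'e proved that this group is a lattice in the relative algebraic monodromy.

We extend this theorem to admissible variations of arbitrary weights. We need a condition on the rank one factors of the monodromy group, which holds for variations of Shimura type and for factors with at least two moduli. The only obstructions are then locally constant intermediate Jacobians and extensions of Eisenstein type, and both occur.

For abelian schemes we also weaken the lattice hypothesis, so as to include the thin monodromy groups of Teichm\"uller curves and of Deligne--Mostow families. An explicit simple sixfold shows that being normal in a lattice is not enough.
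\end{abstract}

\maketitle

\begin{sloppypar}

\section{Introduction}

\subsection{} Let $\bV$ be an admissible, graded-polarizable variation of mixed $\Z$-Hodge structure on a smooth connected complex variety $S$ with base point $s$. Denote by $\bG$ and $\Gamma$ the monodromy groups of $\bV_\Q$ and $\Gr^W\bV_\Q$, and by $\bH$ and $H$ their Zariski closures over $\Q$. Following Y.~Andr\'e \cite{A2}, we call
$$\Delta=\ker(\bG\to\Gamma)\qquad\text{and}\qquad U=\ker(\bH\to H)$$
the {\it relative integral monodromy} and the {\it relative algebraic monodromy}. The group $H^0$ is semisimple \cite{D1}, $U$ is unipotent, and $\Delta$ is discrete in $U(\R)$. The problem is to decide when $\Delta$ is a lattice. The natural hypothesis is

\smallskip
(L) {\it $\Gamma$ is a lattice in $H(\R)$.}
\smallskip

\noindent Under (L), one is asking whether $\bG$ is arithmetic.

The motivating example is the extension $0\to H_1(A/S)\to\bV\to\Z\to0$ given by a section $\sigma$ of an abelian scheme $A/S$. There $\Delta$ records how a logarithm of $\sigma$ changes along the loops which fix all the periods. After the work of Corvaja and Zannier on elliptic schemes \cite{CZ}, Andr\'e proved the following\footnote{he also assumes that $\sigma$ generates $A$, in order to identify $U$ with $H_1(A_s)$; one can always reduce to that case.}.

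\begin{thm}[\cite{A2}]\label{andre}
If $A/S$ has no fixed part on any finite \'etale cover of $S$ and {\rm (L)} holds, then $\Delta$ is a lattice in $U(\R)$.
\end{thm}

Let us call {\it hyperbolic} a simple factor of $\Lie H_\R$ which is isomorphic to $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$ and is the only non-compact factor of a $\Q$-simple factor of $\Lie H$. For normal functions, Andr\'e reaches the same conclusion when there is no hyperbolic factor \cite[\S5.3]{A2}, since $H^1(\Gamma,-)$ then vanishes. This leaves out, for instance, the variations built from a family of elliptic curves.

\subsection{} Our aim is to treat arbitrary $\bV$, hyperbolic factors included. The vector group $M=U/[U,U]$ underlies a variation of mixed Hodge structure of weights $\le-1$ (\S\ref{facts}). We define the {\it defect} to be the local system
$$D=M/(\text{$\Q$-span of the image of }\Delta).$$
It is zero exactly when $\Delta$ is Zariski-dense in $U$, that is, when $\Delta$ is a lattice in $U(\R)$.

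Each simple factor of $\Lie H_\R$ is a real variation of Hodge structure of weight $0$. We say that it is {\it of Shimura type} if its Hodge types are among $(-1,1),(0,0),(1,-1)$, and we consider the condition

\smallskip
(H) {\it every hyperbolic factor is of Shimura type.}
\smallskip

\noindent It holds whenever $\Gr^W\bV$ is built from abelian schemes, families of curves or K3 surfaces, and constant Hodge structures. It also holds whenever the period map of each hyperbolic factor has rank at least $2$ (Lemma \ref{rank}).

\begin{thm}\label{main}
Assume {\rm (L)} and {\rm (H)}. Then $D$ is a quotient of $M$ as a variation of mixed Hodge structure. Moreover:

$a)$ the Hodge subbundle $F^0$ of $\Gr^W_{-1}D$ is flat;

$b)$ for $k\ge0$, the variation $\Gr^W_{-k-2}D$ becomes, on a finite \'etale cover of $S$, a direct sum of variations $\Sym^kH_1(\cE/S)(1)$ attached to elliptic schemes $\cE$. It is zero unless the adjoint group of $H^0$ has a factor $PGL_{2,\Q}$.
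\end{thm}

For a variation $V$ of weight $-1$, flatness of $F^0$ means that the Griffiths intermediate Jacobian $J(V)$ is a {\it locally constant} family of complex tori. For a normal function with values in $J(V)$, the defect is a subquotient of the semisimple variation $V_\Q$. Hence:

\begin{cor}\label{nf}
Let $0\to V\to\bV\to\Z\to0$ be an admissible normal function, with $V$ of weight $-1$ satisfying {\rm (L)} and {\rm (H)}. If no non-zero subvariation of $V$ has a locally constant intermediate Jacobian, then $\Delta$ is a lattice in $U(\R)$.
\end{cor}

For $V=H_1(A/S)$ this is Theorem \ref{andre}. In higher level it is not enough to assume that $V$ has no fixed part: \S2 gives a counterexample made of $1$-cycles on threefolds, and shows that both $a)$ and $b)$ occur.

\subsection{} For abelian schemes, Andr\'e asks what happens when (L) fails. Dolce and Tropeano prove that $\Delta\ne0$ for ramified sections of families with maximal variation, and conjecture that (L) is superfluous \cite{DT}. We show that (L) can be replaced by the weaker condition

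\smallskip
(L$'$) {\it $H^0_\R$ has an adjoint quotient $L$ without compact factors, in which every $\Q$-simple factor of $H^0$ has non-trivial image and the image of $\Gamma\cap H^0$ is a lattice.}
\smallskip

\noindent If $H^0$ is $\Q$-simple, it suffices that $\Gamma$ be a lattice in one non-compact real factor. This is so for the non-arithmetic Deligne--Mostow groups \cite{DM}, and for the factor with real multiplication of the Jacobian over a Teichm\"uller curve.

\begin{thm}\label{thin}
Let $\bV$ be the Betti realization of a $1$-motive over $S$, and assume {\rm (L$'$)}. Then $H^0$ acts trivially on $D$. In particular, Theorem \ref{andre} holds with {\rm (L$'$)} in place of {\rm (L)}.
\end{thm}

One cannot go on from lattices to their normal subgroups:

\begin{thm}\label{six}
Let $P(x)=x^4+2\sqrt{-3}\,x^2+1$ and $S=\PP^1\setminus\{P=0\}$. Let $A/S$ be the family of Prym varieties of the curves
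$$C_t:\quad w^8=(x-t)^4\,P(x)/P(t)$$
for the involution $w\mapsto-w$. Then $A/S$ has relative dimension $6$, and is simple without fixed part on every finite cover of $S$. The group $H^0_\R$ has $PU(2,1)$ as a quotient, and $\Gamma$ embeds in $PU(2,1)$ as a normal subgroup of a cocompact lattice. There is a non-torsion section, and $\Delta=0$ for every section of $A/S$.
\end{thm}

\subsection{} We take from \cite{A2} the idea of studying the Hodge structure on $H^1(\Gamma,-)$. The proof there goes through algebraic sections and the theorems of Graber--Starr and Mok--To, which are specific to abelian schemes. We instead express $D$ as an intersection inside $H^1(S,-)$ (\S3), and list all the possible Hodge types of $H^1(\Gamma,-)$ (\S4).

For compact quotients, this second step goes back to Matsushima--Murakami \cite{MM} and Zucker \cite{Z2}, and our estimate at the cusps follows \cite{Z3}. Hodge theory was applied in a similar way to Mordell--Weil groups by M.-H.~Saito \cite{mhS} for Kuga families and by M\"oller \cite{Mo} for Teichm\"uller curves. Variations of mixed Hodge structure on modular curves were described by Hain \cite{Ha}. Normal subgroups like that of Theorem \ref{six} come from fibrations of ball quotients, studied by Kapovich \cite{Kap} and Deraux \cite{De}.

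We have not been able to remove (H) from Theorem \ref{main}, and we do not know whether a variation satisfying (L) can violate it.

\section{The case of modular curves}

\subsection{} Let $S=Y_1(7)$, let $f:\cE\to S$ be the universal elliptic curve, and let $Y\supset\cE$ be the elliptic modular surface, which is a K3 surface. In the threefold $\cE_t\times Y$, take the graph of the inclusion $\cE_t\subset Y$ and subtract its image under $[-1]\times\mathrm{id}$. This cycle is homologically trivial, since $[-1]\times\mathrm{id}$ acts trivially on $H^4(\cE_t\times Y)$. It defines a normal function with values in $J(V)$, where
$$V=R^1f_\ast\Z\otimes H^2(Y)(2)$$
has no fixed part on any finite cover.

The class of this normal function in $H^1(S,V_\Q)=\Hom(H^2(Y),H^1(S,R^1f_\ast\Q))$ is the Leray component of the class of the cycle. Up to sign, it is the restriction from $Y$ to $\cE$ followed by $1-[-1]^\ast$. It does not kill the holomorphic $2$-form of $Y$, so $U\neq0$. On the other hand $\pi_1(S)\to\Gamma$ is injective, so $\Delta=0$.

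This agrees with Theorem \ref{main}. The image $T$ of $H^2(Y)$ in $H^1(S,R^1f_\ast\Q)$ has types $(2,0),(0,2)$ \cite{Sh}. Thus $D=U\cong R^1f_\ast\Q\otimes T(2)$, and $F^0=R^1f_\ast\C\otimes T^{2,0}$ is flat.

\subsection{} Modular units for $k=0$, and Beilinson's Eisenstein classes for $k>0$, give extensions of $\Q(0)$ by $\Sym^kH_1(\cE/S)(1)$ on suitable modular curves which do not split as local systems \cite{Be}, \cite{Ha}. Let $\bV$ be the direct sum of such an extension and of $H_1(\cE/S)$. Then $\Delta=0$ again, and $D=\Sym^kH_1(\cE/S)(1)$.

\section{Hodge-theoretic interpretation of the defect}

A finite \'etale cover of $S$ does not change $U$, and replaces $\Delta$ by a subgroup of finite index. So it does not change $D$. In \S\S3--4 we assume that $\bH$ is connected and that $\Gamma$ is neat, and we work with rational coefficients.

\subsection{Background}\label{facts}
Admissible graded-polarizable variations on $S$ form a Tannakian category. The flat sections of such a variation form a constant subvariation (theorem of the fixed part). Its cohomology carries a mixed Hodge structure, compatible with pull-backs and connecting maps \cite{SZ}, \cite{K}, \cite{mS}. The connected algebraic monodromy group is normal in the Tannaka group \cite{A1}. Hence $\Lie H$ and $\Lie U$ are subvariations of $\End\Gr^W\bV$ and of $W_{-1}\End\bV$. So $M$ is a variation, whose monodromy is a representation of the semisimple group $H$.

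By \cite[Prop.~1.13]{D2}, $\Gr^WM_\C$ is a direct sum of polarized complex variations $E$ with irreducible monodromy. We call such direct summands $E$ the {\it constituents} of $M$. Their cohomology inherits a complex mixed Hodge structure $(W,F,\bar F)$.

At each point of $S$, the Hodge grading of $\Lie H_\C$ is given by $\ad z$ for a unique $z\in\Lie H_\C$, and $(-1)^{\ad z}$ is a Cartan involution. By Schur's lemma, $z$ gives the Hodge grading of every constituent, up to a shift. The component of $z$ in a non-compact simple factor of $\Lie H_\R$ is non-zero. Its component in a compact factor is zero: only even degrees occur there, so the Hodge components are flat by transversality, hence are ideals.

\subsection{An extension attached to $\bV$}

\begin{lemma}\label{ext}
There is an extension of admissible variations $0\to M\to\mathbf M\to\Q(0)\to0$ whose monodromy is given by an algebraic cocycle $c:\bH\to M$ restricting to the projection $U\to M$.
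\end{lemma}

\begin{proof}
Let $G\subset GL(\bV_s)\times GL(\bV_s)$ be the Tannaka group of the direct sum of $\bV$ and of the constant variation $\bV_s$. The algebraic monodromy group of this sum is $\bH\times1$. It suffices to find an affine space with direction $M$, and an affine action of $G$ on it, such that the linear part is the natural action and $U$ acts by translations through $U\to M$. Since $M\cong M/M^H\oplus M_H$, we may treat the two summands separately.

The Levi subgroups of $\bH/[U,U]$ form a torsor under $M/M^H$, on which $G$ acts by conjugation. This settles the first summand.

The second summand is the abelianization of $\bH$. Let $(g,g')\in G$. By the theorem of the fixed part, $g$ and $g'$ preserve the $\bH$-invariants in any sum of spaces $\bV_s^{\otimes a}\otimes(\bV_s^\vee)^{\otimes b}$, and act on them in the same way. As $\bH$ has no non-trivial character, it is the pointwise stabilizer of these invariants, by Chevalley's theorem. Therefore $gg'^{-1}\in\bH$. The action $h\mapsto ghg'^{-1}=(ghg^{-1})(gg'^{-1})$ of $G$ on $\bH$ induces the required affine action on the abelianization.
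\end{proof}

\subsection{A formula for the defect}
Choose a smooth connected curve $C\to S$ such that $\pi_1(C)\to\pi_1(S)$ is onto. For any representation $E$ of $H$, inflation identifies $H^1(\Gamma,E)$ with a subspace of $H^1(C,E)$. The sequence $0\to E\to\Hom(\mathbf M,E)\to\Hom(M,E)\to0$ has a connecting map
$$\kappa:\Hom_\Gamma(M,E)\longrightarrow H^1(C,E).$$
It is a morphism of mixed Hodge structures when $E$ is $\Gr^WM$ or a constituent.

\begin{prop}\label{formula}
The map $\kappa$ is injective, and $\Hom_\Gamma(D,E)=\kappa^{-1}H^1(\Gamma,E)$.
\end{prop}

\begin{proof}
Up to sign, $\kappa(\phi)$ is the class of the cocycle $\phi\circ c$ on $\bG$. If it is a coboundary, then it is a coboundary on $\bH$ by density. It then vanishes on $U$, so $\phi=0$. By inflation-restriction, the class comes from $\Gamma$ if and only if $\phi\circ c$ vanishes on $\Delta$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{thin}}

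\subsection{General setting}\label{setting}
No $\Q$-simple factor of $H$ is compact over $\R$, since $\Gamma$ is integral and Zariski-dense. So (L) implies (L$'$), with $L$ the product of all the non-compact factors of $H^{\rm ad}_\R$. We assume (L$'$) throughout this section.

The rational points of an adjoint $\Q$-simple group inject into each of its real factors. Hence $\Gamma\to L$ is injective. After a finite \'etale cover, $\Gamma$ lies in the neutral component of $H(\R)$, and
$$\Gamma=\textstyle\prod_j\Gamma_j,\qquad L=\prod_jL_j,$$
where $\Gamma_j$ is an irreducible lattice in $L_j$. The Zariski closures $H_j\subset H$ of the $\Gamma_j$ commute, so $H$ is their almost direct product. If $L_j$ is simple, then $H_j$ is $\Q$-simple, by (L$'$).

For an irreducible complex representation $E$ of $H$, the K\"unneth formula gives
\begin{equation}\label{kunneth}
H^1(\Gamma,E)=\textstyle\bigoplus_jH^1(\Gamma_j,E),
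\end{equation}
the sum being over those $j$ for which all the $H_i$ with $i\ne j$ act trivially on $E$. By the theorem of Margulis and Starkov \cite{St}, {\it $H^1(\Gamma_j,E)=0$ for every finite-dimensional $E$, unless $\Lie L_j$ is $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.}

\subsection{Hodge types of the first cohomology of a lattice}
Fix $j$ such that $\fl=\Lie L_j$ is $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.

\begin{prop}\label{ES}
Assume that $\fl$ is of Shimura type. Let $E$ be a constituent of weight $w$, on which every simple factor of $\Lie H_\R$ acts trivially, except possibly $\fl$ and the compact factors of $H_j$. Let $a$ and $b$ be the largest values of $p$ and of $q$ for which $E^{p,q}\ne0$.

Then $H^1(\Gamma_j,E)$ is a mixed Hodge substructure of $H^1(C,E)$, and its types are among
$$(a+1,\,w-a),\qquad(w-b,\,b+1),\qquad(a+1,\,b+1).$$
The third type can occur only if $\Gamma_j$ is a non-cocompact Fuchsian group. In that case $E$ is, up to a shift, a symmetric power of the tautological variation of rank $2$.
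\end{prop}

\begin{proof}
Being of Shimura type, $\fl$ is hermitian, so we may write $\fl=\mathfrak{su}(n,1)$ with $n\ge1$. Its period map is a holomorphic map $C\to X=\Gamma_j\backslash\mathbb B^n$ to a ball quotient. By \S\ref{facts}, $E$ is the pull-back of a locally homogeneous variation on $X$, again denoted by $E$. We have $H^1(\Gamma_j,E)=H^1(X,E)$.

If $X$ is not compact, then $\Gamma_j$ contains an element whose image in $L_j$ is unipotent and non-trivial. The same then holds in every real factor of $H_j^{\rm ad}$, so that $H_j$ has no compact factor. In this case $E$ is an irreducible representation of $\fl_\C$.

\smallskip\noindent{\it Step 1: non-compact curves.} If $n=1$ and $X$ is not compact, then $C\to X$ is algebraic by Picard's theorem, and $E$ is a shift of $\Sym^k$ with $k=a+b-w$. The types of $H^1(X,\Sym^k)$ are among $(k+1,0)$, $(0,k+1)$, $(k+1,k+1)$, by the Eichler--Shimura isomorphism \cite[\S\S12--13]{Z1}. This proves the proposition in this case. From now on, $X$ is compact or $n\ge2$.

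\smallskip\noindent{\it Step 2: the cusps.} A cusp of $X$ has the form $(\Gamma_N\backslash N)\times[0,\infty)$, where $N$ is a Heisenberg group with Lie algebra $\fn$. By van Est's theorem \cite{vE}, $H^1(\Gamma_N,E)=H^1(\fn,E)$. So every class on the cusp is represented by an $N$-invariant form on $\Gamma_N\backslash N$.

Let $\lambda$ be the highest weight of $E$, $\rho$ the half-sum of the positive roots, and $\beta$ the highest root. By Kostant's theorem \cite[Thm.~5.14]{Ko}, $H^1(\fn,E)$ is generated under the Levi subalgebra by the cocycles $e_\alpha^\ast\otimes v_{s_\alpha\lambda}$, where $\alpha$ is one of the two simple roots in $\fn_\C$. Their weights are $\mu=s_\alpha(\lambda+\rho)-\rho$. As $n\geq 2$, we have $\alpha\ne\beta$. This has two consequences.

First, at height $t$ in the cusp, an invariant form of weight $\mu$ has norm proportional to $e^{-t\mu(\beta^\vee)}$, and the volume element is proportional to $e^{-2t\rho(\beta^\vee)}dt$. Since $s_\alpha\beta$ is a positive root,
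$$(\mu+\rho)(\beta^\vee)=(\lambda+\rho)(s_\alpha\beta^\vee)>0.$$
So the form is square-integrable. Hence {\it every class in $H^1(X,E)$ is represented by a closed $L^2$ form}.

Second, these cocycles and their translates vanish on the centre of $\fn$. Let $\gamma\in\Gamma_j$ be the image of a loop around a puncture of $C$. By the monodromy theorem \cite{Sch}, $\gamma$ is unipotent and $(\ad\log\gamma)^3=0$ on $\fl$. A non-central element $x$ of $\fn$ has $(\ad x)^4\ne0$. So $\gamma$ is trivial, or lies in the centre of the group $N$ of a cusp. Hence {\it every class in $H^1(X,E)$ vanishes on the loops around the punctures of $C$}.

Both conclusions also hold when $X$ is compact, since then $\gamma=1$.

\smallskip\noindent{\it Step 3: harmonic forms.} A closed $L^2$ form on the complete manifold $X$ is the sum of a harmonic $L^2$ form and of an $L^2$ limit of exact forms. Such a limit is exact, by Poincar\'e duality. So every class is represented by a harmonic $L^2$ form.

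Write the flat connection as $\nabla=d_h+\Theta$ with $\Theta=\theta+\bar\theta$. Here $d_h$ preserves the Hodge bundles $E^p=E^{p,w-p}$ and their metrics, $\theta$ is a $(1,0)$-form lowering $p$ by one, and $\bar\theta$ is a $(0,1)$-form raising $p$ by one. We use two local identities for the Laplacian $\square_\nabla$:

- it preserves each space $A^{1,0}(E^{p-1})\oplus A^{0,1}(E^p)$ (Deligne, see \cite[\S2]{Z1});

- since $\Theta$ is parallel, $\square_\nabla=\square_{d_h}+\square_\Theta$ (\cite{MM}, \cite[II.2.3]{BW}).

\noindent By the first, $H^1(X,E)$ is spanned by harmonic $L^2$ forms $\omega=\omega'+\omega''$ with $\omega'\in A^{1,0}(E^{p-1})$ and $\omega''\in A^{0,1}(E^p)$. They are closed and coclosed, as $X$ is complete. Take cut-off functions $\chi\to1$ with $\sup|d\chi|\to0$. By the second identity,
$$\|\Theta\wedge\chi\omega\|^2\le\|\nabla(\chi\omega)\|^2+\|\nabla^\ast(\chi\omega)\|^2\longrightarrow0,$$
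so $\Theta\wedge\omega=0$.

The $(1,1)$-part of this equation is $\bar\theta\wedge\omega'+\theta\wedge\omega''=0$. Its two terms take values in $E^p$ and $E^{p-1}$ respectively, so both vanish. Thus the values of $\omega'$ are killed by $\fl^{1,-1}$, and those of $\omega''$ by $\fl^{-1,1}$. As $E$ is irreducible, these values lie in the extreme Hodge bundles $E^a$ and $E^{w-b}$ respectively. Since $w-b\le a$, one of $\omega',\omega''$ is zero. So $H^1(X,E)$ is spanned by closed holomorphic $L^2$ forms with values in $F^aE$, and by the conjugates of the analogous forms for $\bar E$.

\smallskip\noindent{\it Step 4: back to $C$.} Let $\omega$ be such a holomorphic form, and let $x_0\in\mathbb B^n$. The number of $\gamma\in\Gamma_j$ with $d(x,\gamma x)\le2$ grows at most exponentially with $d(x,x_0)$. By the mean value inequality, so does $|\omega(x)|$. By the Schwarz lemma, near a puncture $u=0$ of $C$, the pull-back of $\omega$ is therefore $v\,du/u$, where the Hodge norm of $v$ is bounded by a power of $|\log|u||$. By the norm estimates of \cite{Sch}, $v$ extends to Deligne's canonical extension. Hence the class of $\omega$ lies in $F^{a+1}H^1(C,E)$.

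The classes vanishing around the punctures form the lowest weight part of $H^1(C,E)$, which is pure of weight $w+1$ \cite[\S13]{Z1}. By Step 2 it contains $H^1(X,E)$. So the class of $\omega$ has type $(a+1,w-a)$. The conjugate forms give classes of type $(w-b,b+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take for $L$ the product of all the non-compact factors. Then $L_j$ accounts for all the non-compact factors of $H_j$. By (H), Proposition \ref{ES} applies to every non-zero term of \eqref{kunneth}, for every constituent $E$. Therefore $H^1(\Gamma,\Gr^WM)$ is a mixed Hodge substructure of $H^1(C,\Gr^WM)$.

By Proposition \ref{formula}, $T=\Hom_\Gamma(D,\Gr^WM)$ is then a mixed Hodge substructure of $\Hom_\Gamma(M,\Gr^WM)$. As a local system, $D$ embeds in $\Gr^WM$. So $D$ is the image of the morphism of variations $M\to\Gr^WM\otimes T^\vee$. This proves the first assertion.

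Let $E$ be a constituent occurring in $\Gr^WD_\C$. Taking $H$-invariants is exact, so
$$\Gr^W\Hom_\Gamma(D,E)=\Hom_\Gamma(\Gr^WD,E).$$
The projection onto $E$ is a non-zero element of type $(0,0)$ of this space. Since $\Hom_\Gamma(D,E)$ embeds in $H^1(\Gamma,E)$, one of the three types of Proposition \ref{ES} occurs and equals $(0,0)$.

In the first case, $w=a=-1$, so $F^0E=0$. In the second, $w=b=-1$, so $F^0E=E$. In the third, $a=b=-1$ and $E$ is a shift of $\Sym^k$, so $w=-k-2$. Thus $F^0$ is flat on every constituent of weight $-1$, which is $a)$.

In the third case, $H_j$ has no compact factor, so it is an isotropic $\Q$-form of $SL_2$ or $PGL_2$. Hence $H_j^{\rm ad}=PGL_{2,\Q}$. After a finite \'etale cover, $X$ is a modular curve with a universal elliptic curve, and $S\to X$ is algebraic. Let $\cE/S$ be the pull-back. Comparing Hodge types, $E\cong\Sym^kH_1(\cE/S)(1)_\C$, after a further finite cover if necessary. So each isotypic component of $\Gr^W_{-k-2}D$ is the tensor product of some $\Sym^kH_1(\cE/S)(1)$ with a rational Hodge structure of type $(0,0)$. This is $b)$. \qed

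\subsection{Proof of Theorem \ref{thin}}
For a $1$-motive, the types of $M$ are among $(-1,0),(0,-1),(-1,-1)$. Suppose that $D_\C$ contains a non-trivial irreducible representation $E$ of $H$. By Proposition \ref{formula}, $H^1(\Gamma,E)\ne0$. By \S\ref{setting}, exactly one $H_j$ acts non-trivially on $E$, this $H_j$ is $\Q$-simple, and $\fl=\Lie L_j$ is $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$. Since $D$ is defined over $\Q$, we may replace $E$ by a Galois conjugate on which $\fl$ acts non-trivially.

Realize $E$ as a constituent. The length of its Hodge grading is at most $1$. This length is the sum of the contributions of the simple real factors, and each non-compact factor acting non-trivially contributes at least $1$. So the length is $1$, no other non-compact factor acts, and $\fl_\C\subset\End E$ is of Shimura type. Thus Proposition \ref{ES} applies, with $w=-1$ and $a=b=0$. The types of $H^1(\Gamma,E)$ are among $(1,-1),(-1,1),(1,1)$.

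Every constituent with the same monodromy as $E$ has types $(-1,0),(0,-1)$, because there is no room for a shift. Hence $\Hom_\Gamma(M,E)$ is purely of type $(0,0)$, and its image under $\kappa$ meets $H^1(\Gamma,E)$ in zero. By Proposition \ref{formula}, $\Hom_\Gamma(D,E)=0$, a contradiction.

Finally, in the situation of Theorem \ref{andre}, $D$ is a subquotient of $H_1(A_s,\Q)$, which has no non-zero $H^0$-invariant vector. So $D=0$. \qed

\section{Variants and complements}

\subsection{On condition (H)}
The following is a Hodge-theoretic form of a result of Sampson and Carlson--Toledo on harmonic maps, see \cite{CT}.

\begin{lemma}\label{rank}
If a hyperbolic factor $\fl$ is not of Shimura type, then its period map has rank at most $1$.
\end{lemma}

\begin{proof}
On the universal cover of $S$, the element $z$ of \S\ref{facts} grades the standard representation $\C^{n+1}=\bigoplus R^p$ of $\fl$. Since $(-1)^{\ad z}$ is a Cartan involution, we can normalize the degrees so that $R^0$ is a line and all other degrees are odd. The Higgs field then has only two components, $\phi:R^1\to R^0$ and $\psi:R^0\to R^{-1}$. The subspace $R^1\oplus R^0\oplus R^{-1}$ is therefore constant and stable under monodromy, so it is everything.

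If $\phi=0$, the same argument gives $R^1=0$, and $\fl$ is of Shimura type. Likewise if $\psi=0$. So at a general point there is a tangent vector $\xi$ with $\phi(\xi)\neq 0$ and $\psi(\xi)\ne0$. Integrability gives $\psi(\xi)\phi(\eta)=\psi(\eta)\phi(\xi)$ for all $\eta$. Hence $(\phi(\eta),\psi(\eta))$ is a multiple of $(\phi(\xi),\psi(\xi))$.
\end{proof}

\subsection{A normal subgroup of a lattice: proof of Theorem \ref{six}}

\subsubsection{The family} View $P$ as a binary form, with roots $a_1,\dots,a_4$. Let $Q\subset\PP^3$ be the smooth quartic $P(x_0,x_1)=P(t_0,t_1)$. Let $Z\subset\PP^4$ be its double cover $w^2=x_0t_1-x_1t_0$, with involution $\iota$. The branch curve consists of four lines from each ruling of the quadric $x_0t_1=x_1t_0$. So it has $16$ nodes and Euler characteristic $0$. Thus $Z$ is a complete intersection with $16$ ordinary double points, and its Euler characteristic is $48$. The $\iota$-anti-invariant part $H^-$ of $H^2(Z,\Q)$ is a pure Hodge structure of dimension $48-24=24$.

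Consider the pencil $(t_0:t_1)$ on $Z$, whose base locus is finite. Its member over $t\in S$ is a double cover of a smooth plane quartic, branched at $8$ points. Putting $(x_0,x_1,t_0,t_1)=(x,1,\lambda t,\lambda)$ and eliminating $\lambda$, we recognize $C_t$. So $C_t$ has genus $9$ and $\dim A_t=6$.

Over $t=a_i$, the plane quartic splits into four lines. One is a branch line, and each of the others meets the branch curve transversally in two points. Hence {\it every component of every member of the pencil is $\iota$-stable}.

\subsubsection{A non-torsion section} The form $P$ is semi-invariant under the binary tetrahedral group $B\subset SL_2(\C)$, for a character $\epsilon$ of order $3$. Let $B$ act on $(x_0,x_1)$ and $(t_0,t_1)$ by its standard representation $r$, and trivially on $w$. Then $-1$ acts on $Z$ as $\iota$. So $H^-_\C$ is a sum of copies of $r$, $r\epsilon$ and $r\epsilon^2$.

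The $(2,0)$-part of $H^-$ consists of the forms $\ell\,\omega_Q/w$, where $\ell$ is linear in $x_0,x_1,t_0,t_1$ and $\omega_Q$ is the holomorphic $2$-form of $Q$. As $B$ acts on $\omega_Q$ by $\epsilon^{\pm1}$, the representation $r$ does not occur there. The character of $r$ is rational. So the $r$-isotypic part of $H^-$ is defined over $\Q$ and has type $(1,1)$.

This part is not zero. Otherwise $H^-_\C=(r\epsilon\oplus r\epsilon^2)^{\oplus6}$, and an element $h\in B$ of order $3$ has trace $6$ on $H^-$. But the fixed points of $h$ in $\PP^3$ all lie on the quadric $x_0t_1=x_1t_0$. So $h$ and $\iota h$ have the same fixed points on $Z$, and the Lefschetz formula shows that this trace is $0$.

By the Lefschetz $(1,1)$ theorem, there is an anti-invariant divisor on $Z$ with non-zero class. Its restriction to the curves $C_t$ is a section of $A/S$. If this section were torsion, a multiple of the divisor would be linearly equivalent to a combination of components of members of the pencil. Its class would then be $\iota$-invariant, which is absurd.

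\subsubsection{The monodromy}\label{loops} Under $w\mapsto e^{2\pi i/8}w$, the local system $H_1(A/S)_\C$ splits into four Galois conjugate summands $V_k$ of rank $3$, for $k=1,3,5,7$. The monodromy of $V_k$ is that of the integrals
$$P(t)^{-k/8}\int(x-t)^{k/2}P(x)^{k/8}\,dx$$
along arcs joining the points $t,a_1,\dots,a_4$. Put $\zeta=e^{2\pi ik/8}$, and leave aside for a moment the factor $P(t)^{-k/8}$.

When $t$ describes a simple loop $\alpha$ around one root, the arc from that root to $t$ is multiplied by $-\zeta$, and two arcs joining the other roots are fixed. When $t$ describes a simple loop $\delta$ around two roots, the arc joining them is multiplied by $-1$, the arc joining the other two is fixed, and the determinant is $\zeta^2$. Restoring the factor, we find that $\alpha$ and $\delta$ are diagonalizable on $V_k$, with eigenvalues
\begin{equation}\label{eigen}
\alpha:\ (-1,\ \zeta^{-1},\ \zeta^{-1}),\qquad\delta:\ (-1,\ \zeta^{-2},\ -\zeta^{-2}).
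\end{equation}

Now let $\Pi=\pi_1(\cM_{0,5})$. Forgetting $t$ gives an exact sequence
$$1\to\pi_1(S)\to\Pi\to\pi_1(\cM_{0,4})\to1.$$
The projective monodromy of $V_3$ is the restriction of the Deligne--Mostow representation $\Pi\to PU(2,1)$ with weights $\mu=\frac18(3,3,3,3,4)$. We use the following case of their theorem (\cite[10.19, 11.4]{DM}, see also \cite[\S2]{De}). {\it The image $\Lambda$ is a cocompact lattice. The kernel is normally generated by the powers of exponent $(1-\mu_i-\mu_j)^{-1}$ of the meridians of the ten boundary divisors.} These exponents are $8$ for the divisors $t=a_i$, and $4$ for the divisors $a_i=a_j$.

\begin{lemma}\label{kernel}
The kernel of $\pi_1(S)\to\Lambda$ is the subgroup $K$ generated by all the $\alpha^8$ and $\delta^4$.
\end{lemma}

\begin{proof}
The subgroup $K$ is normal in $\Pi$, which acts on $\pi_1(S)$ through homeomorphisms. Over each of the three boundary points of $\overline\cM_{0,4}$, the fibre of $\overline\cM_{0,5}$ consists of two divisors $a_i=a_j$ and $a_k=a_l$, crossing at a node. Near the node, choose commuting meridians $\gamma,\gamma'$ of these divisors. They project to the same loop $c_\nu$ in $\cM_{0,4}$, where $\nu=1,2,3$ labels the boundary point. The element $\gamma\gamma'^{-1}$ is a vanishing loop $\delta$. Up to inversion, every loop $\delta$ is $\Pi$-conjugate to one of these three. So $K$ dies in $\Lambda$.

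The vanishing loop cuts $S$ into two halves. The element $\gamma$ centralizes the fundamental group of one half, and $\gamma'$ that of the other. Hence in $\Pi/K$, the element $z_\nu=\gamma^4=\gamma'^4$ centralizes $\pi_1(S)/K$. Let $J\subset\Pi/K$ be the normal closure of $z_1,z_2,z_3$, so that $\Lambda=(\Pi/K)/J$. We must show that $J$ injects into the free group $\pi_1(\cM_{0,4})$.

The centralizer of $c_\nu^4$ in this free group is generated by $c_\nu$, and its preimage in $\Pi/K$ centralizes $z_\nu$. So each conjugate of $c_\nu^4$ lifts to a unique conjugate of $z_\nu$. The image $\bar J$ of $J$ is the kernel of the map onto the triangle group $(4,4,4)$. It is thus the fundamental group of the hyperbolic plane minus a discrete set. It has a free basis consisting of conjugates of the $c_\nu^4$, one for each puncture, and every conjugate of a $c_\nu^4$ is $\bar J$-conjugate to a member of this basis. Lifting the basis gives a section $\bar J\to J$ whose image contains all the conjugates of the $z_\nu$. So $J\cong\bar J$.
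\end{proof}

\subsubsection{Conclusion} Let $\gamma$ be a loop $\alpha$ or $\delta$, and let $m=8$ or $4$ accordingly. By \eqref{eigen}, $1+\gamma+\dots+\gamma^{m-1}=0$ on $H_1(A_s,\Q)$. So $\gamma^m$ acts trivially, and every cocycle $e$ satisfies
$$e(\gamma^m)=(1+\gamma+\dots+\gamma^{m-1})\,e(\gamma)=0.$$
Thus $K$ acts trivially on $\bV$, for every section. A loop acting trivially on $H_1(A_s)$ dies in $\Lambda$, so it lies in $K$ by Lemma \ref{kernel}. Therefore $\Delta=0$, and $\Gamma=\pi_1(S)/K$ is a normal subgroup of $\Lambda$.

Being non-trivial and normal in a lattice, $\Gamma$ is Zariski-dense in $PU(2,1)$. So on any finite cover of $S$, the local system $V_3$ is irreducible, not unitary, and not isomorphic to its dual $V_5$. The local systems $V_1$ and $V_7$ are unitary, since the weights $\frac18(1,1,1,1,4)$ have sum $1$. By Galois conjugation, the four $V_k$ are irreducible and pairwise non-isomorphic. Hence $H_1(A/S)_\Q$ is irreducible on every finite cover, and $A$ is simple without fixed part there. \qed

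\end{sloppypar}

\end{document}
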